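\documentclass[a4paper]{amsart}

\title{Doplicher--Roberts duality for Roelcke-precompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ni}{\mathcal{N}}
\newcommand{\Un}{\mathcal{U}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\sH}{\mathbf{sHilb}}
\newcommand{\cl}{\mathbf{RPcnA}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
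\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\begin{abstract}
We characterize by intrinsic axioms the tensor categories of unitary representations of Roelcke-precompact non-archimedean Polish groups and, more generally, of their unitarily representable extensions by compact groups. The group is determined by the abstract category. This extends the Doplicher--Roberts theorem to categories without duals; neither a fibre functor nor any algebra object is assumed to be given. The existence of duals is replaced by two exactness properties and by the fusion rule $X\leqslant X\otimes Y\otimes X$, from which we extract an $\aleph_0$-categorical structure. We also obtain a converse to Tsankov's Peter--Weyl theorem: if an irreducible unitary representation $\pi$ of an arbitrary group is contained in $\pi\otimes\bar\pi\otimes\pi$ and its mixed tensor powers have finite length, then the closure of its image is Roelcke-precompact, and is non-archimedean modulo a compact normal subgroup.
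\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Once a group is known to be recoverable from its unitary representations, two questions remain. Which systems of representations come from a group? And is the group still determined when the Hilbert spaces are forgotten, so that only an abstract tensor category is left?

For compact groups, recovery is due to Tannaka \cite{Tan}, and the first question was answered by Kre\u{\i}n \cite{Kre}. Doplicher and Roberts \cite{DR} answered both at once: a symmetric C*-tensor category with simple unit, \textit{in which every object has a dual}, is the representation category of a unique compact supergroup. Deligne's theorems \cite{Del90, Del02} are the algebraic counterparts. Duals provide traces and dimensions, on which these proofs rest.

A topological group $G$ is \textit{Roelcke-precompact} if each identity neighborhood $U$ satisfies $G=UFU$ for some finite set $F$. The main non-archimedean examples are the automorphism groups of countable $\aleph_0$-categorical structures, such as $S_\infty$ or the group of the random graph. Tsankov \cite{Tsa} proved that unitary representations of Roelcke-precompact non-archimedean Polish groups split into irreducible ones, and classified those. Barritault \cite{Bar} then established Tannaka's half of the duality. Let $\Rep(G)$ be the category of unitary representations of finite length. He showed that it is stable under tensor products and that $G$ is the group of invertible tensor endomorphisms of the forgetful functor. In that work the forgetful functor is part of the data, functors between representation categories are required to commute with it, and the categories $\Rep(G)$ are not characterized.

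In this paper we answer both questions for these groups. The obstacle is the lack of duals: already for $S_\infty$, the representation $\ell^2(\N)\otimes\overline{\ell^2(\N)}$ has no invariant vector.

It is natural to treat compact groups at the same time. Let $\cl$ be the class of Roelcke-precompact Polish groups that are isomorphic to closed subgroups of $\Un(\ell^2)$ and have a compact normal subgroup with non-archimedean quotient. It contains all compact metrizable groups and all Roelcke-precompact non-archimedean Polish groups. If $z\in G$ is central and $z^2=1$, we write $\Rep(G,z)$ for $\Rep(G)$ with the symmetry modified by the sign rule, representations being graded by $z$.

By a \textit{tensor category} we mean a semisimple symmetric C*-tensor category with simple unit and countably many simple objects (Definition \ref{tencat}). Duals are not assumed. We write $X\leqslant Y$ if $X$ is isomorphic to a subobject of $Y$, and consider three axioms.

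\begin{itemize}
\item[(I)] \textit{Interpolation.} If $f\colon Y\otimes S\to Y'$ and $g\colon Z'\to S\otimes Z$ satisfy $(f\otimes 1_Z)(1_Y\otimes g)=0$, there is a projection $e\in\End(S)$ such that $(e\otimes 1)g=g$ and $f(1\otimes e)=0$.

\item[(D)] \textit{Descent.} If $t\colon A'\otimes A\to A\otimes A'$ satisfies
\begin{equation}\label{datum}
t_{21}=t_{12}^*\qquad\text{and}\qquad t_{23}t_{12}=t_{13}t_{21}t_{12},
\end{equation}
then $t=(1_A\otimes k^*c)(k\otimes 1_A)$ for some $k\colon A'\to A\otimes W$, where $c\colon W\otimes A\to A\otimes W$ is the symmetry. Here $t_{ij}$ is $t$ applied to a factor $A'$ in position $i$ and a factor $A$ in position $j$.

\item[(R)] \textit{Regularity.} For every simple $X$ there is $Y$ such that $X\leqslant X\otimes Y\otimes X$.
\end{itemize}

Axioms (I) and (D) express properties of operators on Hilbert spaces, and have nothing to do with the nature of the group. Axiom (R) only involves the fusion rules. It is to the existence of duals what von Neumann regularity is to invertibility.

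\begin{main}\label{DR_Intro}
A tensor category $\Ca$ satisfies \emph{(I)}, \emph{(D)} and \emph{(R)} if and only if it is equivalent to $\Rep(G,z)$ for some $G\in\cl$ and some central $z\in G$ with $z^2=1$. The pair $(G,z)$ is unique up to isomorphism.

It satisfies \emph{(I)} and \emph{(R)} if and only if it is equivalent to a full tensor subcategory of such a category that is closed under conjugation.
\end{main}

Roelcke-precompactness and open subgroups do not appear in the axioms. The theorem therefore has content even for a category that is already made of representations, where it gives a converse to Tsankov's theorem. Recall that an action is \textit{oligomorphic} if it has finitely many orbits on $n$-tuples for every $n$.

\begin{main}\label{PW_Intro}
Let $\pi$ be an irreducible unitary representation of an arbitrary group $\Gamma$ on a separable Hilbert space $\Hi$. The following are equivalent:
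\begin{enumerate}
\item all the representations $\pi^{\otimes m}\otimes\bar\pi^{\otimes n}$ have finite length, and $\pi\leqslant\pi\otimes\bar\pi\otimes\pi$;
\item the strong closure of $\pi(\Gamma)$ in $\Un(\Hi)$ belongs to $\cl$.
\end{enumerate}
In that case $\pi$ is induced from a finite dimensional representation of a subgroup $V$ such that $\Gamma\curvearrowright\Gamma/V$ is oligomorphic.
\end{main}

Finally, we single out the groups of \cite{Bar} and describe morphisms. Say that $Y$ \textit{divides} $X$ if $X\leqslant Y\otimes Z$ for some $Z$. The \textit{support} of $g\colon Z'\to S\otimes Z$ in $S$ is the least projection $e\in\End(S)$ with $(e\otimes1)g=g$.

\begin{main}\label{More_Intro}
\leavevmode
\begin{enumerate}
\item A tensor category is equivalent to $\Rep(G)$ for a Roelcke-precompact non-archimedean Polish group $G$ if and only if it satisfies \emph{(I)} and \emph{(D)} and, for every simple $X$, all the symmetric powers $\Sym^nX$ divide $X$, while only finitely many simple objects occurring in the tensor powers of $X$ do.
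\item For $G,H\in\cl$, a tensor functor $\Rep(G)\to\Rep(H)$ is isomorphic to the restriction along a continuous homomorphism $H\to G$ if and only if it preserves supports. The homomorphism is unique up to conjugation.
\item Let $G\in\cl$ and let $H$ be any closed subgroup of $\Un(\ell^2)$. If the symmetric C*-tensor categories of all separable unitary representations of $G$ and of $H$ are equivalent, then $G$ and $H$ are isomorphic topological groups.
\end{enumerate}
\end{main}

By \cite{AZ}, it follows that two countable $\aleph_0$-categorical structures are bi-interpretable exactly when the representation categories of their automorphism groups are equivalent as tensor categories. Uniqueness does not extend to all Roelcke-precompact groups (Remark \ref{limits}).

The closest recognition theorems are those of Harman and Snowden. They characterize the categories of $G$-sets of these groups by way of Fra\"iss\'e's theorem \cite{HS1}, and relate to such groups the \textit{rigid} tensor categories that are generated by \'etale algebras \cite{HS2}. We also use a Fra\"iss\'e construction, but have neither duals nor algebras to start from. Etingof and Penneys \cite{EP} derive the existence of duals from a growth condition, and give semisimple symmetric examples where $\triv\leqslant X\otimes Y$ but $X$ has no dual; (I) excludes these. We use the theorem of Doplicher and Roberts and do not reprove it.

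The main step borrows three ideas from operator algebras and quantum information: Choi's matrix of a completely positive map \cite{Cho}, the principle that only commuting observables can be copied \cite{BCFJS, Lin}, and Pimsner--Popa bases \cite{PP}. We read an embedding $X\to X\otimes Y\otimes X$ as a copying device and show that what it copies is a set of points, over each of which $X$ acquires a dualizable summand. As in \cite{Del90}, a fibre functor is then obtained by successive changes of base.

Section \ref{Prelim} fixes notation and checks that the axioms are necessary. Sections \ref{Central} and \ref{Types} contain the main step. In section \ref{Group} we construct the fibre functor and the group. Theorem \ref{DR_Intro} is proved in section \ref{Krein}, and the other two theorems in section \ref{More}.

\section{Preliminaries}\label{Prelim}

We begin with the categorical notions, then turn to the representations of groups in $\cl$. Representations of topological groups are unitary and continuous.

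\begin{defi}\label{tencat}
A \textit{tensor category} is an essentially small C*-tensor category with a unitary symmetry $c$, finite direct sums and subobjects, such that $\End(\triv)=\C$, all morphism spaces are finite dimensional, and there are countably many isomorphism classes of simple objects. A \textit{tensor functor} is a linear, $*$-preserving, symmetric monoidal functor with unitary structure maps. \textit{Isomorphisms} of tensor functors are unitary and monoidal.

Let $\sH$ be the category of separable $\mathbb{Z}/2$-graded Hilbert spaces and even bounded operators, with the symmetry given by the sign rule. A \textit{fibre functor} is a tensor functor to $\sH$.
\end{defi}

The following is the theorem of Doplicher and Roberts \cite[\S\S 6--7]{DR}; see also \cite{Mug}.

\begin{fact}\label{DR}
Let $\mathcal R$ be a tensor category in which every object is dualizable. Then $\mathcal R$ has a fibre functor $\eta$, unique up to isomorphism, and its values are finite dimensional. The group $\Aut(\eta)$ is compact, and $\eta$ is an equivalence from $\mathcal R$ to $\Rep(\Aut(\eta),z)$, where $z$ is the grading.
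\end{fact}

We use \textit{leg notation}. Tensor factors are called legs, a morphism may be applied to some of the legs, and the identities and symmetries needed to do so are not written. Subscripts name the legs when necessary.

Given $g\colon Z'\to S\otimes Z$, the $a\in\End(S)$ with $ag=0$ form a left ideal. So the support $\supp_S(g)$ exists, and $ag=0$ if and only if $a\supp_S(g)=0$. Axiom (I) says that, more generally, if $f$ and $g$ are composed along the leg $S$ only, then
\begin{equation}\label{supp}
fg=0\iff f\supp_S(g)=0 .
\end{equation}
In particular, \textit{two non-zero morphisms composed along a single simple leg have a non-zero composite}. For $S=\triv$, this applies to their tensor product.

In $\sH$, the support of $g$ is the projection onto the closed span of the vectors $(1\otimes\zeta^*)g\zeta'$, and (\ref{supp}) is clear. If $g$ intertwines unitary representations of a group, this subspace is invariant. Hence:

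\begin{lem}\label{spatial}
Every full tensor category of unitary representations of a group satisfies \emph{(I)}, and its forgetful functor preserves supports.\qed
\end{lem}

For $k,l\colon A'\to A\otimes W$, put $[l,k]=(1_A\otimes l^*c)(k\otimes 1_A)$. The next lemma is a form of Stinespring's dilation theorem.

\begin{lem}\label{dilation}
In $\sH$, every $t$ satisfying \emph{(\ref{datum})} equals $[k,k]$ for some $k\colon A'\to A\otimes W$ with $\supp_W(k)=1$. If $k'\colon A'\to A\otimes W'$ is another such morphism, there is a unique unitary $u\colon W\to W'$ with $k'=(1\otimes u)k$.
\end{lem}

\begin{proof}
Choose an even unit vector $\Omega\in A\otimes B$, for some $B$, with support $1$ in $A$. Put $l=(t\otimes1_B)(1_{A'}\otimes\Omega)\colon A'\to A\otimes(A'\otimes B)$ and $h=l^*l$. Placing the leg $A$ of $\Omega$ in position $2$, we get
$$[l,l]_{13}=\Omega^*t_{23}t_{12}\Omega=t_{13}\,\Omega^*t_{12}^*t_{12}\Omega=t_{13}h_1 .$$
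Both $t$ and $[l,l]$ satisfy $x_{21}=x_{12}^*$, so $[l,l]=t(h\otimes1)=(1\otimes h)t$. Hence $[l,l]=(1\otimes h^{1/2})\,t\,(h^{1/2}\otimes 1)$. If $l=kh^{1/2}$ is the polar decomposition, this reads
$$(1\otimes h^{1/2})\,([k,k]-t)\,(h^{1/2}\otimes1)=0.$$
Now $[k,k]$ vanishes on $\ker h\otimes A$, and so does $t$ because $\Omega$ has full support. By symmetry their ranges are orthogonal to $A\otimes\ker h$. Thus $t=[k,k]$, and we take for $W$ the support of $k$.

Up to signs that depend only on degrees, the matrix coefficients of $[l,k]$ on homogeneous elementary tensors are the inner products
\begin{equation}\label{gram}
\left<(\xi^*\otimes1)k\xi',(\zeta^*\otimes 1)l\zeta'\right>.
\end{equation}
So $t$ determines the Gram matrix of the total family $(\xi^*\otimes 1)k\xi'$ of $W$, which gives $u$.
\end{proof}

Let $G$ be a Roelcke-precompact Polish group. A \textit{bundle} is a representation with an orthogonal decomposition $\bigoplus_{p\in M}F_p$ into non-zero finite dimensional \textit{blocks}, which $G$ permutes with finitely many orbits. Equivalently, it is a finite sum of representations $\Ind_V^G\tau$ with $V$ open and $\tau$ finite dimensional.

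\begin{lem}\label{bundle}
Bundles have finite length and are stable under tensor products. If $V\leqslant G$ is open, only finitely many blocks of a bundle have a finite $V$-orbit, and their sum contains every finite dimensional $V$-invariant subspace.
\end{lem}

\begin{proof}
Two open subgroups of $G$ have finitely many double cosets. So a product of two index sets has finitely many orbits. This gives stability under tensor products, and shows that the commutant of a bundle is finite dimensional. Likewise $V$ has finitely many orbits on $M$. If $P$ is a $V$-invariant projection of finite rank and $P_p$ is the projection onto $F_p$, then $p\mapsto\Tr(PP_p)$ is summable and $V$-invariant, so it vanishes on infinite orbits.
\end{proof}

For non-archimedean groups, the first item below is due to Tsankov \cite{Tsa} and stability under tensor products to Barritault \cite{Bar}. The use of weak limits of an orbit is in the spirit of \cite{BIT, CH}.

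\begin{prop}\label{necessary}
Let $G\in\cl$ and let $z\in G$ be central with $z^2=1$.
\begin{enumerate}
\item Every representation of $G$ is a sum of irreducible ones, each contained in a bundle.
\item $\Rep(G,z)$ is a tensor category satisfying \emph{(I)} and \emph{(D)}, and $X\leqslant X\otimes\bar X\otimes X$ for every simple $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Zorn's lemma and Lemma \ref{bundle}, it suffices to find a non-zero intertwiner from a bundle to a given representation $\Hi\neq0$.

Let $K$ be compact and normal with $G/K$ non-archimedean, and let $P_0\neq 0$ be a $K$-invariant projection of finite rank. It is a vector in the representation of $G/K$ on the $K$-invariant Hilbert--Schmidt operators, so some open subgroup $V_0$ moves it by at most $1/2$. The element of least norm in the closed convex hull of its $V_0$-orbit is a non-zero, positive, compact, $V_0$-invariant operator. One of its eigenspaces is a finite dimensional $V_0$-invariant subspace. Let $\iota$ be the inclusion of this subspace in $\Hi$.

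Let $\Sigma$ be the weak operator closure of the image of $G$, a $*$-semigroup of contractions. The continuous function $s\mapsto\|\iota^*s\iota\|_2$ is $V_0$-bi-invariant, so it takes finitely many values on $G$, hence on $\Sigma$. Choose $a\in\Sigma\iota$ non-zero with $\|a^*a\|_2$ minimal, and let $F$ be its range. For $s\in\Sigma$ we have $(sa)^*(sa)\leqslant a^*a$, so by minimality $s$ is either zero or isometric on $F$. The same then holds on each $gF$.

Put $b=aa^*$. Since $\Tr(gbg^{-1}b)=\|a^*ga\|_2^2$ takes finitely many values, the orbit of $b$ is uniformly discrete. Its stabilizer $V$ is therefore open, and it preserves $F$. By the Jacobs--de Leeuw--Glicksberg theorem \cite{dLG}, the weak closure of a group of unitaries contains the projection onto the closed span of its finite dimensional invariant subspaces. Let $P\in\Sigma$ be this projection for $V$. If $gF$ is not orthogonal to $F$, then $P$ is non-zero on $gF$, so $gF\subseteq P\Hi$. The $V$-orbit of $gbg^{-1}$ is then precompact, hence finite. As $V\backslash G/V$ is finite, this happens for a finite number $N$ of cosets $gV$. So the summation map $\Ind_V^GF\to\Hi$ is bounded, with norm at most $\sqrt N$.

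(2) Stability under tensor products follows from (1) and Lemma \ref{bundle}. If $G=UFU$, a subgroup containing $U$ is determined by its intersection with $F$, so $G$ has countably many open subgroups $V$. Each is Roelcke-precompact, so its Roelcke uniformly continuous functions form a separable space. The characters of its finite dimensional irreducible representations lie in that space at mutual distances at least $1$. Hence there are countably many bundles, and countably many simple objects. Axiom (I) is Lemma \ref{spatial}.

Let $t$ be an intertwiner satisfying (\ref{datum}) and let $k\colon A'\to A\otimes W$ be given by Lemma \ref{dilation}. Its uniqueness part, applied to $(g\otimes 1)kg^{-1}$, gives a representation of $G$ on $W$ that makes $k$ equivariant. It is continuous, and $z$ acts as the grading, as one sees on the vectors $(\xi^*\otimes1)k\xi'$. By (\ref{gram}), the map $T\mapsto[k,(1\otimes T)k]$ embeds $\End_G(W)$ in $\Hom_G(A'\otimes A,A\otimes A')$. So $W$ has finite length and (D) holds.

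Finally, let $X$ be a simple subrepresentation of a bundle $Z=\bigoplus F_p$. Define an intertwiner $v\colon Z\to Z\otimes\bar Z\otimes Z$ by $v\xi=\xi\otimes\sum_i\bar e_i\otimes e_i$ for $\xi\in F_p$, where $(e_i)$ is an orthonormal basis of $F_p$. For $0\neq\xi=\sum\xi_p\in X$ we have $\left<v\xi,\xi\otimes\bar\xi\otimes\xi\right>=\sum\|\xi_p\|^4>0$. So $v$ compresses to a non-zero intertwiner $X\to X\otimes\bar X\otimes X$.
\end{proof}

\section{Central morphisms and copying}\label{Central}

In this section $\Ca$ is a tensor category satisfying (I), and $X$ is a simple object.

\begin{defi}
An \textit{emission} of $X$ is a morphism $v\colon X\to X\otimes W$. A morphism $a\colon X\otimes Z\to X\otimes Z'$ is \textit{central} (in the leg $X$) if $av=va$ for every emission $v$. Both sides are composed along $X$ only, so they are morphisms $X\otimes Z\to X\otimes Z'\otimes W$.

For $v,w\colon X\to X\otimes W$, let $\Phi_{w,v}$ be the operation $a\mapsto w^*av$, defined on all the spaces $\Hom(X\otimes Z,X\otimes Z')$ at once. A \textit{channel} is an operation $\Phi_v=\Phi_{v,v}$ with $v$ an isometry.
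\end{defi}

The example to keep in mind is $X=\ell^2(\N)$ for $S_\infty$. The map $e_n\mapsto e_n\otimes e_n$ is an emission, and a morphism is central when it is diagonal in the leg $X$.

Taking direct sums and tensor products of the objects $W$, we see that the operations $\Phi_{w,v}$ form an algebra $\mathcal E$, and that the channels form a convex subsemigroup of it. The symmetry $c\in\End(X\otimes X)$ plays the role of Choi's matrix.

\begin{lem}\label{choi}
The map $\mathcal E\to\End(X\otimes X)$, $\Phi\mapsto\Phi(c)$, is injective. There are only finitely many simple $W$ with $X\leqslant X\otimes W$, and the set of channels is compact.
\end{lem}

\begin{proof}
We have $\Phi_{w,v}(c)=w_1^*cv_1=c\,w_2^*v_1$, and $w_2^*v_1$ is composed along $W$ only. If it vanishes, then $w^*e=0$ for $e=\supp_W(v)$, by (\ref{supp}). For every $a$ we then get $w^*av=w^*aev=w^*eav=0$. This proves injectivity, so $\mathcal E$ is finite dimensional.

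Let $v_i\colon X\to X\otimes W_i$ be non-zero, with $W_1,\dots,W_n$ simple and pairwise non-isomorphic. Then $\sum\lambda_i\Phi_{v_i,v_i}=\Phi_{w,v}$ for $v=\bigoplus v_i$ and $w=\bigoplus\bar\lambda_iv_i$. Here $e=1$, so this operation vanishes only if $w=0$. Hence $n\leqslant\dim\mathcal E$.

Every channel is a convex combination of channels $\Phi_v$ with $W$ simple. These form a compact subset of $\mathcal E$, whose convex hull is compact.
\end{proof}

\begin{prop}\label{expect}
There is a channel $E=\Phi_u$ with the following properties.
\begin{enumerate}
\item $E(a^*a)=0$ implies $a=0$.
\item $E(a)$ is central for every $a$. If $a$ is central, then so is $a^*$, and $E(a)=a$, $E(ab)=aE(b)$ and $E(ba)=E(b)a$.
\item A projection $e\in\End(X\otimes Z)$ such that $(1-e)ve=0$ for all emissions $v$ is central.
\item There is $\lambda>0$ such that $u^*E(uv)=\lambda v$ for every emission $v$, where $u^*$ absorbs the leg emitted by the displayed $u$.
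\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{choi} there is an isometric emission $w$ such that every emission has the form $(1\otimes f)w$: take the normalized direct sum of bases of the spaces $\Hom(X,X\otimes W)$, $W$ simple. Put $\Phi=\Phi_w$ and let $E$ be a cluster point of the means $\frac1n\sum_{k=1}^n\Phi^k$. It is a channel $\Phi_u$, and $E\Phi=\Phi E=E$.

(1) If $E(a^*a)=0$ then $au=0$. This is a composite along the simple leg $X$, so $a=0$.

(2) If $\Phi(a)=a$, then $\Phi(a^*)=a^*$ and
$$(aw-wa)^*(aw-wa)=\Phi(a^*a)-a^*a.$$
The right side is killed by $E$, so $aw=wa$ by (1), and $a$ is central. Conversely, central morphisms are fixed by all channels. So the central morphisms are the fixed points of $\Phi$, and they form the range of $E$. They are stable under adjunction, hence commute with both $u$ and $u^*$. This gives the last two identities.

(3) We have $e\,\Phi(1-e)\,e=0$ and $0\leqslant\Phi(1-e)\leqslant 1$, so $\Phi(1-e)\leqslant 1-e$. The difference is killed by $E$, hence is zero.

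(4) Let $u'$ be a second copy of $u$, emitting a different leg. Then
$$u^*E(uv)=(u^*u'^*u)\,v\,u'=E(u'^*)\,v\,u'=v\,E(u')^*u',$$
since $E(u'^*)$ is central. The factor $E(u')^*u'$ lies in $\End(X)$, so it is a scalar $\lambda$. Applying $E$ and using (2) gives $\lambda=E(u)^*E(u)$. It remains to see that $E(u)\neq0$.

Let $s=E(c)\in\End(X\otimes X)$, with $E$ acting on the first leg. It is self-adjoint, central in that leg, and non-zero by Lemma \ref{choi}. As in that lemma, $cs=u_2^*u_1$. Applying $E$ to the first leg gives $s^2=u_2^*E(u)_1$, so $E(u)\neq0$.
\end{proof}

Let now $\bX=(X_1,\dots,X_n)$ be a tuple of simple objects. We use the same letter for their tensor product. A morphism $\bX\otimes Z\to\bX\otimes Z'$ is \textit{central} if it is central in each leg $X_i$. The channels $E_i$ of the different legs commute, and their composite is a channel $E=\Phi_u$ of $\bX$ which again has properties (1) and (2).

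Call a simple object $X$ \textit{regular} if there is an isometry $v\colon X\to X\otimes Y\otimes X$. We name its input leg $0$ and its outer output legs $1$ and $3$. Such a $v$ is an emission in two ways, according to which output is regarded as the continuation of the input. If all the $X_i$ are regular, the tensor product of these isometries is an isometry $v\colon\bX\to\bX\otimes Y\otimes\bX$ such that
\begin{equation}\label{copy}
va_0=a_1v=a_3v\qquad\text{for every central }a .
\end{equation}

\begin{lem}\label{commute}
Suppose that $X_1,\dots,X_n$ are regular.
\begin{enumerate}
\item Two central morphisms composed along $\bX$ only commute.
\item Every simple subobject of $\bX$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{copy}), $vab=a_1b_3v=b_3a_1v=vba$.

(2) Let $e\in\End(\bX)$ be the projection onto a simple subobject $S$, and put $h=E(e)\neq0$. Then $x=e_1e_3u_1u_3ve$ is a morphism $S\to S\otimes Y'\otimes S$, and by (\ref{copy})
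$$x^*x=ev^*h_1h_3ve=eh^2e.$$
If $x=0$ then $he=0$, so $h^2=E(he)=0$, which is false. So $x$ is a non-zero multiple of an isometry.
\end{proof}

\section{Types: A first-order structure inside the category}\label{Types}

Until the end of section \ref{Group}, $\Ca$ satisfies (I) and (R). Simple objects are taken from a fixed set of representatives.

For a tuple $\bX$, let $\Ca[\bX]$ have the objects of $\Ca$ and, as morphisms from $Z$ to $Z'$, the central morphisms $\bX\otimes Z\to\bX\otimes Z'$. Define the tensor product of two morphisms to be their composite along $\bX$. Lemma \ref{commute}(1) gives the interchange law and the naturality of the symmetry of $\Ca$. So $\Ca[\bX]$ is a symmetric C*-tensor category, and the endomorphisms of its unit form a commutative finite dimensional algebra.

\begin{defi}
A \textit{type} on $\bX$ is a minimal projection $\alpha$ of $\End_{\Ca[\bX]}(\triv)$. We write $\Ca[\alpha]$ for the category obtained from $\Ca[\bX]$ by keeping the morphisms with $a=\alpha a$ and adjoining subobjects $(Z,e)$ for all projections $e$. A type $\beta$ on a longer tuple \textit{extends} $\alpha$, or \textit{restricts} to $\alpha$, if $\beta\leqslant\alpha\otimes1$.
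\end{defi}

Thus $\Ca[\alpha]$ is a tensor category. It will play the role of the representation category of the stabilizer of a tuple of type $\alpha$. Each tuple carries finitely many types, and a type has a unique restriction to each subtuple. If $\beta$ extends $\alpha$, then $a\mapsto\beta a$ is a tensor functor $\Ca[\alpha]\to\Ca[\beta]$. The empty tuple gives back $\Ca$. A single $X$ carries only one type, whose category we also write $\Ca[X]$.

\begin{lem}\label{amalg}
Let $\alpha$ be a type on $\bX$.
\begin{enumerate}
\item $\Ca[\alpha]$ satisfies \emph{(I)}.
\item If $\beta$ extends $\alpha$, then $\supp_{\bX}(\beta)=\alpha$ and the functor $\Ca[\alpha]\to\Ca[\beta]$ is faithful.
\item Extensions $\beta'$ and $\beta''$ of $\alpha$ to $\bX\bX'$ and $\bX\bX''$ have a common extension to $\bX\bX'\bX''$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g\colon\bX\otimes Z'\to\bX\otimes S\otimes Z$ be central and let $e=\supp_{\bX\otimes S}(g)$. For an emission $v$ of some $X_i$ we have $(1-e)vg=(1-e)gv=0$, so $(1-e)ve=0$ by (\ref{supp}). By Proposition \ref{expect}(3), $e$ is central. Composition along $S$ in $\Ca[\alpha]$ is composition along $\bX\otimes S$ in $\Ca$, so (1) follows.

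In particular $\supp_\bX(\beta)$ is a non-zero central projection below $\alpha$, hence equals $\alpha$. By (\ref{supp}), $a\beta\neq0$ for every non-zero morphism $a$ of $\Ca[\alpha]$. This proves (2). It also shows that the central projection $\beta'\beta''$ is non-zero, and any type below it proves (3).
\end{proof}

In any tensor category, let $Z^\du$ be the sum of the dualizable simple subobjects of $Z$.

\begin{lem}\label{dual}
In a tensor category satisfying \emph{(I)}, a simple object $S$ is dualizable as soon as $\triv\leqslant S\otimes Y$ for some $Y$. Consequently $(Z\otimes Z')^\du=Z^\du\otimes Z'^\du$, and $Z\mapsto Z^\du$ is a tensor functor.
\end{lem}

\begin{proof}
We may assume $Y$ simple. Let $g\colon\triv\to S\otimes Y$ and $f\colon Y\otimes S\to\triv$ be non-zero. The composites $(1_S\otimes f)(g\otimes 1_S)$ and $(f\otimes1_Y)(1_Y\otimes g)$ are scalars, and are non-zero by (I). They are equal, since either of them times $f$ is $(f\otimes f)(1\otimes g\otimes1)$. After rescaling $f$, we have a duality.

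If a dualizable simple $T$ is contained in a product $S\otimes S'$ of simple objects, then $\triv\leqslant S\otimes S'\otimes T^\vee$, so $S$ and $S'$ are dualizable. Conversely, dualizable objects are stable under tensor products and subobjects.
\end{proof}

We write $\Ca[\alpha]^\du$ for the tensor category of dualizable objects of $\Ca[\alpha]$. An endomorphism of a simple $X\in\Ca$ in $\Ca[\alpha]$ is an element of $\End(\bX\otimes X)$. We call the last leg its \textit{free} leg.

\begin{lem}\label{rcentral}
The projection $r\in\End_{\Ca[\alpha]}(X)$ onto $X^\du$ is also central in its free leg.
\end{lem}

\begin{proof}
An emission $v\colon X\to X\otimes W$, seen in $\Ca[\alpha]$, maps $X^\du$ into $X^\du\otimes W^\du$ by Lemma \ref{dual}. So $(1-r)vr=0$, and Proposition \ref{expect}(3) applies.
\end{proof}

The next proposition is the main step of the proof. It produces the equality relation on the points of $X$, and shows that the part of $X$ lying over one point has a dual.

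\begin{prop}\label{equality}
For every simple $X$ there is a non-zero projection $\delta\in\End(X\otimes X)$, central in both legs, such that:
\begin{enumerate}
\item $a_1\delta=a_2\delta$ for every central $a\colon X\otimes Z\to X\otimes Z'$;
\item the object $(X,\delta)$ of $\Ca[X]$ is dualizable.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s=E_1(c)$ as before, and let $a$ be central. Applying $E_1$ to $ca_1=a_2c$ gives $sa_1=a_2s$. By Lemma \ref{commute}(1), $sa_1=a_1s$. So $(a_1-a_2)s^2=0$. Since $a_1-a_2$ is central in the second leg, also $(a_1-a_2)E_2(s^2)=0$. The positive element $E_2(s^2)$ is non-zero and central in both legs. Its range projection $\delta$ satisfies (1).

Let $r\in\End(X\otimes X)$ be the projection onto $X^\du$ in $\Ca[X]$, the second leg being the free one. We must show that $r\delta=\delta$. Let $v\colon X\to X\otimes Y\otimes X$ be an isometry, regarded as an emission whose input continues as the leg $1$. Then $k=E(uv)$ is central, so it is a morphism $\triv\to W\otimes Y\otimes X$ of $\Ca[X]$. By Lemma \ref{dual}, $r_{13}k=k$. Apply $u^*$, which commutes with $r_{13}$. Proposition \ref{expect}(4) gives
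$$r_{13}v=v .$$
Now introduce another leg $X$, named $2$. We have
$$v\,r_{02}\delta_{02}=r_{12}\delta_{32}v=r_{13}\delta_{32}v=\delta_{32}r_{13}v=\delta_{32}v=v\,\delta_{02}.$$
The first and last equalities are (\ref{copy}). The second is (1) applied to $r$, which is central in its free leg by Lemma \ref{rcentral}. The third is Lemma \ref{commute}(1) along the leg $3$. Since $v$ is an isometry, $r\delta=\delta$.
\end{proof}

\section{The Tannaka group: Reconstruction of \texorpdfstring{$G$}{G}}\label{Group}

Unlike in the compact case, fibre functors need not be unique: for $S_\infty$, one can replace $\N$ by a finite set. We single out those that behave like saturated models.

Let $\omega$ be a fibre functor and $X$ a simple object. A \textit{slice} is an operator $(1\otimes\zeta'^*)\omega(a)(1\otimes\zeta)$ on $\omega(X)$, where $a\colon X\otimes Z\to X\otimes Z'$ is central and $\zeta,\zeta'$ are homogeneous. The adjoint of a slice is a slice. By Lemma \ref{commute}(1), two slices commute, unless both are odd, in which case they anticommute. An odd slice $x$ thus satisfies $x^*x=-xx^*$, and vanishes. So the slices generate a commutative von Neumann algebra $\Ni_X$ of even operators.

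\begin{defi}
The \textit{points} of $\omega$ of sort $X$ are the minimal projections of $\Ni_X$. They form a countable set $M_X$. For $p\in M_X$ we write $P_p$ for the projection and $H_p$ for its range, and we put $M=\bigsqcup_XM_X$.
\end{defi}

Let $\bp=(p_1,\dots,p_n)$ be a tuple of points of sorts $\bX$, and put $H_\bp=\bigotimes H_{p_i}$. Slices act on each $H_p$ as scalars. Hence, for a central $a\colon\bX\otimes Z\to\bX\otimes Z'$, the restriction of $\omega(a)$ to $H_\bp\otimes\omega(Z)$ has the form $1\otimes\omega_\bp(a)$. Exactly one type $\alpha$ satisfies $\omega_\bp(\alpha)=1$, and we call it $\tp(\bp)$. Then $\omega_\bp$ is a fibre functor on $\Ca[\tp(\bp)]$ which extends $\omega$, and these functors are compatible with lengthening the tuple.

We record two more properties. Since emissions commute with central morphisms,
\begin{equation}\label{emit}
\omega(v)H_p\subseteq H_p\otimes\omega(W)\qquad\text{for every emission }v\colon X\to X\otimes W.
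\end{equation}
By Proposition \ref{equality}(1), first for slices and then for their products and limits,
\begin{equation}\label{diag}
(x\otimes1)\omega(\delta)=(1\otimes x)\omega(\delta)\qquad\text{for every }x\in\Ni_X.
\end{equation}
In particular $\tp(p,q)\leqslant\delta$ implies $p=q$.

\begin{defi}
The fibre functor $\omega$ is \textit{saturated} if:
\begin{itemize}
\item[(S1)] $\omega(X)=\bigoplus_{p\in M_X}H_p$ for every simple $X$;
\item[(S2)] for every tuple of points $\bp$, possibly empty, every extension of $\tp(\bp)$ to one more leg is $\tp(\bp,q)$ for some point $q$.
\end{itemize}
\end{defi}

Let $\omega$ be saturated. By (S2), $\omega(X)\neq0$ for all simple $X$, so $\omega$ is faithful. Applying (S2) to a type below $\delta$ shows that $\tp(p,p)\leqslant\delta$. Hence types detect equality, and
\begin{equation}\label{block}
H_p=\omega_p(X,\delta).
\end{equation}
By Proposition \ref{equality}(2), $H_p$ is finite dimensional.

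\begin{lem}\label{suppsat}
A fibre functor that preserves supports is saturated.
\end{lem}

\begin{proof}
Let $Q=1-\sum_pP_p\in\Ni_X$. For every finite partition $Q=\sum Q_i$ in $\Ni_X$, (\ref{diag}) gives $(Q\otimes1)\omega(\delta)=(\sum Q_i\otimes Q_i)\omega(\delta)$. As $Q\Ni_X$ is atomless, $\sum Q_i\otimes Q_i$ tends strongly to $0$ as the partition is refined. So $(Q\otimes1)\omega(\delta)=0$. But $\delta$ has support $1$ in its first leg, hence so does $\omega(\delta)$, and $Q=0$.

If $\beta$ extends $\alpha=\tp(\bp)$ to a further leg $X$, then $\supp_\bX\omega(\beta)=\omega(\alpha)$ by Lemma \ref{amalg}(2). So $\omega(\beta)$ does not vanish on $H_\bp\otimes\omega(X)$. By (S1) it does not vanish on some $H_\bp\otimes H_q$, and then $\tp(\bp,q)=\beta$.
\end{proof}

\begin{prop}\label{exist}
$\Ca$ has a saturated fibre functor.
\end{prop}

\begin{proof}
Choose simple objects $X_1,X_2,\dots$ and types $\alpha_n$ on $(X_1,\dots,X_n)$, each extending the previous one, with the following property.
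\begin{itemize}
\item[$(*)$] Let $m_1,\dots,m_k\leqslant n$ be distinct, and let $\beta$ be a type on $(X_{m_1},\dots,X_{m_k},X)$ extending the restriction of $\alpha_n$. Then there is $m>n$ such that $X_m=X$ and $\alpha_m$ restricts to $\beta$ on the legs $m_1,\dots,m_k,m$.
\end{itemize}
There are countably many requirements, and each can be met at any later stage by Lemma \ref{amalg}(3).

\smallskip
\noindent\underline{The functor.} By Fact \ref{DR}, each $\Ca[\alpha_m]^\du$ has a fibre functor $\eta_m$, and we can fix an isomorphism between $\eta_m$ and the pullback of $\eta_{m+1}$. For $Z\in\Ca[\alpha_n]$ and $m\geqslant n$, let $Z^{(m)}$ be the dualizable part of the image of $Z$ in $\Ca[\alpha_m]$. The image of $Z^{(m)}$ in $\Ca[\alpha_{m+1}]$ is contained in $Z^{(m+1)}$. This gives isometries
$$\eta_m(Z^{(m)})\longrightarrow\eta_{m+1}(Z^{(m+1)}).$$
By Lemma \ref{dual}, both sides are tensor functors of $Z$, and the isometries are natural and monoidal. Let $\omega(Z)$ be the Hilbert space inductive limit. Since $*$-functors are contractive, we obtain compatible fibre functors on all the $\Ca[\alpha_n]$, and in particular on $\Ca$. All of them are denoted by $\omega$. On dualizable objects $\omega$ agrees with $\eta_n$, so it is faithful there.

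\smallskip
\noindent\underline{Its points.} When $X_m=X$, let $\delta_m\in\End_{\Ca[\alpha_m]}(X)$ be $\delta$ with its first leg placed at $m$, and let $D_m=\omega(\delta_m)$. By Proposition \ref{equality}(2) and Lemma \ref{amalg}(2), this is a non-zero projection on $\omega(X)$. For a central $a$, let $a_m$ be the morphism of $\Ca[\alpha_m]$ obtained by placing the leg $X$ of $a$ at $m$. Proposition \ref{equality}(1) gives
$$\omega(a)(D_m\otimes1)=D_m\otimes\omega(a_m).$$
So $\Ni_X$ acts by scalars on the range of $D_m$, and $D_m\leqslant P_{p(m)}$ for some point $p(m)$. Applying the same identity one leg at a time, we see that for distinct $m_1,\dots,m_k\leqslant n$ the type of $(p(m_1),\dots,p(m_k))$ is the restriction of $\alpha_n$ to these legs.

\smallskip
\noindent\underline{The ranges of the $D_m$ span $\omega(X)$.} Fix $n$ and let $r$ be the projection onto $X^{(n)}$. The projections $r$ and $\delta_m$, for $m>n$ with $X_m=X$, commute by Lemmas \ref{rcentral} and \ref{commute}(1). Put $r_N=r\prod_{m\leqslant N}(1-\delta_m)$, the product being over those $m$. The projections $\omega(r_N)$ have finite rank and decrease, so they are constant from some $N$ on.

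Suppose that $r_N\neq0$. Compose $r_N$ along its free leg with a copy of $\delta$ whose first leg is new. The result is non-zero by (I). So $\beta r_N\delta\neq0$ for some extension $\beta$ of $\alpha_N$ to the new leg. By $(*)$ and Lemma \ref{amalg}(2), $r_N\delta_m\neq0$ for some $m>N$. This projection defines a dualizable object, so $\omega(r_N)D_m\neq0$. But $\omega(r_N)D_m=\omega(r_m\delta_m)=0$, a contradiction.

Hence $\omega(r)\leqslant\bigvee_mD_m$. As $n$ grows, $\omega(r)$ increases to $1$. This proves (S1), and shows that every point is some $p(m)$. Applying $(*)$ to a type below $\delta$, we see that every point is $p(m)$ for infinitely many $m$. So every tuple of points is given by distinct indices, and (S2) follows from $(*)$.
\end{proof}

\begin{prop}\label{unique}
Let $\omega,\omega'$ be saturated, with sets of points $M,M'$. If $\bp$ in $M$ and $\bp'$ in $M'$ have the same type, there is a bijection $\sigma\colon M\to M'$ that preserves sorts and types and sends $\bp$ to $\bp'$. Every such bijection is induced by an isomorphism $\omega\to\omega'$. In particular, $\omega$ and $\omega'$ are isomorphic.
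\end{prop}

\begin{proof}
The bijection is built by back-and-forth using (S2). Given $\sigma$, enumerate $M$, with repetitions if it is finite, and let $\bp_n$ consist of the first $n$ points. Let $\Theta_n$ be the set of isomorphisms between the restrictions of $\omega_{\bp_n}$ and $\omega'_{\sigma\bp_n}$ to $\Ca[\tp(\bp_n)]^\du$. By Fact \ref{DR} it is non-empty and compact. The restriction maps $\Theta_{n+1}\to\Theta_n$ are continuous, so the inverse limit contains some $(\theta_n)$.

For $Z\in\Ca$, let $\omega(Z)_n\subseteq\omega(Z)$ be the image under $\omega_{\bp_n}$ of the dualizable part of $Z$ in $\Ca[\tp(\bp_n)]$. These subspaces increase, and their union is dense by (S1) and (\ref{block}). The same holds for $\omega'$. The $\theta_n$ give compatible unitaries $\omega(Z)_n\to\omega'(Z)_n$, natural and monoidal in $Z$. They extend to an isomorphism $\omega\to\omega'$, which sends $H_p$ to $H_{\sigma p}$ by (\ref{block}).
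\end{proof}

Fix a saturated $\omega$, and keep the notation $\bp_n$ and $\omega(Z)_n$. The \textit{Tannaka group} of $\Ca$ is $G=\Aut(\omega)$. It is a closed subgroup of $\prod_X\Un(\omega(X))$, and the grading is a central element $z$ of $G$. The group $G$ normalizes each $\Ni_X$, so it permutes the points, and
\begin{equation}\label{equiv}
g\,\omega_\bp(a)\,g^{-1}=\omega_{g\bp}(a).
\end{equation}
In particular it preserves types. The stabilizer $G_\bp$ of a tuple is open. Let $K$ be the kernel of the action on $M$.

\begin{theo}\label{full}
\leavevmode
\begin{enumerate}
\item $K$ is compact, $G/K$ is the group $\Aut(M)$ of all permutations preserving sorts and types, and $G\in\cl$. The orbits of $G$ on tuples are given by the types, and $\omega(X)=\Ind_{G_p}^GH_p$ for $p\in M_X$.
\item The functor $\omega\colon\Ca\to\Rep(G,z)$ is full and faithful.
\item Its image is closed under conjugation, and every irreducible representation of $K$ occurs in some $H_p$.
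\end{enumerate}
\end{theo}

\begin{proof}
(1) $K$ is closed in $\prod_p\Un(H_p)$, hence compact. By Proposition \ref{unique}, orbits are given by types and $G\to\Aut(M)$ is onto. Both groups being Polish, this map is open. Since each tuple of sorts carries finitely many types, $\Aut(M)$ is Roelcke-precompact. If $U$ is an identity neighborhood of $G$ invariant under conjugation by $K$, there are thus finite sets $F,F_0$ with $G=UKFU$ and $K\subseteq UF_0$. So $G=U^2F_0FU$, and $G$ is Roelcke-precompact. A single sort carries one type, so $G$ is transitive on $M_X$.

(2) It suffices to show that every $G$-invariant projection $T$ on $\omega(Z)$ lies in $\omega(\End Z)$. Decomposing $Z$ into simple objects makes $\omega(Z)$ a bundle. Let $H$ be one of its blocks and put $F=TH$. By Lemma \ref{bundle}, $F$ lies in a finite sum of blocks, hence in some $\omega(Z)_n$. It is $K$-invariant.

For $m\geqslant n$, let $K_m$ be the automorphism group of the restriction of $\omega_{\bp_m}$ to $\Ca[\tp(\bp_m)]^\du$. The images of the $K_m$ in $\Un(\omega(Z)_n)$ form a decreasing sequence of compact Lie groups, which is eventually constant. By compactness, its limit is the image of $\varprojlim K_m$, and this group acts through $K$ by the proof of Proposition \ref{unique}. So $F$ is $K_m$-invariant for some $m$. By Fact \ref{DR}, $F=\omega_{\bp_m}(Z,e)$ for a projection $e$ of $\Ca[\tp(\bp_m)]$.

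Regard $e$ as an element of $\End(\bX\otimes Z)$. Since $G$ is transitive on tuples of a given type and commutes with $T$, (\ref{equiv}) gives $\omega(e)\leqslant1\otimes T$. Put $f_H=\supp_Z(e)\in\End(Z)$. Then the range of $\omega(f_H)$ contains $TH$.

Do the same for $1-T$ and a block $H'$, obtaining $e'$ and $f'_{H'}$. The composite $e'e$ along $Z$ is killed by $\omega$, so it is zero. By (\ref{supp}), $e'f_H=0$, and therefore $f_Hf'_{H'}=0$. Let $f=\bigvee_Hf_H$ and $f'=\bigvee_{H'}f'_{H'}$ in $\End(Z)$. Then $ff'=0$, $\omega(f)\geqslant T$ and $\omega(f')\geqslant1-T$. Hence $\omega(f)=T$.

(3) The dual of $(X,\delta)$ in $\Ca[X]$ is a subobject of some $Y\in\Ca$. By (\ref{block}) and (\ref{equiv}), $\omega_p$ sends it to a copy of the representation $\bar H_p$ of $G_p$. So
$$\overline{\omega(X)}=\Ind_{G_p}^G\bar H_p\leqslant\Ind_{G_p}^G(H_p\otimes\bar H_p\otimes\bar H_p)\leqslant\omega(X\otimes Y\otimes Y),$$
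and $\overline{\omega(X)}$ is in the image by (2). The irreducible representations of $K$ occurring in the blocks therefore form a family closed under conjugation and under taking constituents of tensor products. It separates the points of $K$, so it is exhaustive by the Stone--Weierstrass theorem.
\end{proof}

\begin{prop}\label{dense}
Let $\Gamma\leqslant G$ be a closed subgroup containing $z$. If every $\Gamma$-intertwiner between representations $\omega(Z)$ is in the image of $\omega$, then $\Gamma=G$.
\end{prop}

\begin{proof}
Let $O$ be a $\Gamma$-orbit of tuples of sorts $\bX$. The projection onto $\bigoplus_{\bp\in O}H_\bp$ is $\omega(e)$ for some $e\in\End(\bX)$, and $e$ is central by (\ref{emit}). So $e$ is a sum of types, and $O$ is a $G$-orbit. Thus $\Gamma$ has dense image in $G/K$. This image is closed because $K$ is compact. Hence $\Gamma/K_0\cong G/K$, where $K_0=\Gamma\cap K$.

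Let $\xi\in H_q\subseteq\omega(X)$ be fixed by $K_0$. The $K_0$-fixed vectors of $H_q$ form a finite dimensional representation of the non-archimedean group $\Gamma_q/K_0$, whose kernel is open. So $\xi$ is fixed by $\Gamma_\bp$ for some tuple $\bp$, of sorts $\bX$. The formula $\gamma\zeta\mapsto\gamma\zeta\otimes\gamma\xi$, for $\gamma\in\Gamma$ and $\zeta\in H_\bp$, extended by zero on the other orbits, defines a $\Gamma$-intertwiner $\omega(\bX)\to\omega(\bX\otimes X)$. It is in the image of $\omega$, so it commutes with $K$, and $K$ fixes $\xi$.

By Theorem \ref{full}(3), no non-trivial irreducible representation of $K$ has a non-zero $K_0$-fixed vector. So $L^2(K/K_0)$ consists of constants, and $K_0=K$.
\end{proof}

\section{Application to Kre\u{\i}n's recognition problem}\label{Krein}

It remains to see that (D) supplies all the representations of the Tannaka group. Its role is that of elimination of imaginaries.

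\begin{prop}\label{surj}
If $\Ca$ satisfies \emph{(I)}, \emph{(D)} and \emph{(R)}, then $\omega\colon\Ca\to\Rep(G,z)$ is an equivalence.
\end{prop}

\begin{proof}
By Theorem \ref{full}, we may regard $\Ca$ as a full subcategory of $\Rep(G,z)$ closed under subobjects. By Proposition \ref{necessary}(1), it is enough to show that it contains $L=\Ind_V^G\tau$, for $V$ open and $\tau$ finite dimensional. As $V$ has finite index in $VK$, induction by stages lets us assume $K\subseteq V$.

By Theorem \ref{full}(3), there is a $K$-equivariant isometry $j$ from $\tau$ into a finite sum $B$ of blocks of some $Z\in\Ca$. Choose $\bq$ such that $G_\bq$ is contained in $V$ and preserves $B$. Then $\Hom_K(\tau,B)$ is a finite dimensional representation of the non-archimedean group $G_\bq/K$. Hence $j$ is $G_\bp$-equivariant for some longer tuple $\bp$, of sorts $\bX$. The representations
$$A=\Ind_{G_\bp}^GH_\bp\leqslant\bX\qquad\text{and}\qquad A'=\Ind_{G_\bp}^G(H_\bp\otimes\tau)\leqslant\bX\otimes Z$$
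therefore belong to $\Ca$.

Write $A=\bigoplus_{x\in G/G_\bp}A_x$ and $L=\bigoplus_{y\in G/V}L_y$, and let $x\mapsto[x]$ be the map $G/G_\bp\to G/V$. Then $A'=\bigoplus_xA_x\otimes L_{[x]}$. Let $k_0\colon A'\to A\otimes L$ be the inclusion, which has support $1$ in $L$, and put $t=[k_0,k_0]$. On $(A_x\otimes L_{[x]})\otimes A_{x'}$, this operator moves the factor $L_{[x]}$ next to $A_{x'}$ if $[x]=[x']$, and is zero otherwise. It satisfies (\ref{datum}): both sides of the second equation move that factor from the first position to the third when the three classes agree, and vanish otherwise.

By (D), $t=[k,k]$ for some $k\colon A'\to A\otimes W$ in $\Ca$, and we may assume $\supp_W(k)=1$. Lemma \ref{dilation} gives a unitary $L\to W$ taking $k_0$ to $k$. By its uniqueness, it is equivariant. So $L$ belongs to $\Ca$.
\end{proof}

\begin{prop}\label{forget}
Let $G\in\cl$. The forgetful functor $\U_G$ of $\Rep(G,z)$ is saturated, and $G\to\Aut(\U_G)$ is an isomorphism of topological groups.
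\end{prop}

\begin{proof}
The results of section \ref{Group} apply by Proposition \ref{necessary}, and $\U_G$ is saturated by Lemmas \ref{spatial} and \ref{suppsat}. The representation embedding $G$ in $\Un(\ell^2)$ is a sum of irreducible ones, so $G\to\Aut(\U_G)$ is a topological embedding. Its image is Polish, hence closed, and Proposition \ref{dense} applies.
\end{proof}

For non-archimedean $G$, the second assertion is the reconstruction theorem of \cite{Bar}.

\begin{proof}[Proof of Theorem \ref{DR_Intro}]
In both statements, the axioms are necessary by Lemma \ref{spatial} and Proposition \ref{necessary}. They are sufficient by Proposition \ref{exist}, Theorem \ref{full} and Proposition \ref{surj}. If $\Ca\simeq\Rep(G,z)$, then by Propositions \ref{forget} and \ref{unique}, $(G,z)$ is isomorphic to the automorphism group of any saturated fibre functor of $\Ca$, with its grading. This gives uniqueness.
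\end{proof}

\section{Additional properties of \texorpdfstring{$\Rep(G)$}{Rep(G)}}\label{More}

We conclude with the two remaining theorems and some limiting examples.

\begin{proof}[Proof of Theorem \ref{PW_Intro}]
(2) implies (1) by Proposition \ref{necessary}, since $\Gamma$ and the closure of its image have the same intertwiners.

Assume (1). The finite sums of subrepresentations of the $\pi^{\otimes m}\otimes\bar\pi^{\otimes n}$ form a tensor category $\Ca$, which satisfies (I). Both $\pi$ and $\bar\pi$ are regular, so $\Ca$ satisfies (R) by Lemma \ref{commute}(2). Its forgetful functor is saturated, with trivial grading. By Proposition \ref{dense}, $\Gamma$ has dense image in its automorphism group $G\in\cl$. By density, the action of $G$ on $\bar\Hi$ is conjugate to its action on $\Hi$. So $G\to\Un(\Hi)$ is a topological embedding, whose image is the closure of $\pi(\Gamma)$. The last assertion follows from Theorem \ref{full}(1) and density, with $V$ the stabilizer of a point of sort $\pi$.
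\end{proof}

\begin{prop}\label{criteria}
Let $G\in\cl$ and $\Ca=\Rep(G,z)$.
\begin{enumerate}
\item $z=1$ if and only if $\Sym^nX$ divides $X$ for every simple $X$ and every $n$.
\item $G$ is non-archimedean if and only if, for every simple $X$, only finitely many simple objects occurring in the tensor powers of $X$ divide $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $X=\Ind_{G_p}^GH_p$. For $Y\in\Ca$, let $Y_p$ be the sum of its finite dimensional $G_p$-invariant subspaces. By Lemma \ref{bundle}, $Y_p$ is finite dimensional and $(X^{\otimes n})_p=X_p^{\otimes n}$.

We claim that $Y$ divides $X$ if and only if $Y_p\neq0$. If $H_p\subseteq Y\otimes Z$, the partial trace of the projection onto $H_p$ is a non-zero compact $G_p$-invariant operator on $Y$, so $Y_p\neq0$. Conversely, if $0\neq\tau\leqslant Y_p$, then
$$Y\otimes\Ind_{G_p}^G(\bar\tau\otimes H_p)\geqslant\Ind_{G_p}^G(\tau\otimes\bar\tau\otimes H_p)\geqslant X.$$

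(1) The element $z$ acts on $X$ by a sign. The space $(\Sym^nX)_p$ is the $n$-th symmetric power of $X_p$ if this sign is $+1$, and its $n$-th exterior power otherwise. It is non-zero for all $n$ exactly in the first case.

(2) If $G$ is non-archimedean, the kernel $V$ of the action of $G_p$ on $X_p$ is open. A simple $Y\leqslant X^{\otimes n}$ that divides $X$ meets $X_p^{\otimes n}$, so it has a $V$-fixed unit vector. Matrix coefficients of inequivalent irreducible representations are linearly independent, so there are at most $|V\backslash G/V|$ such $Y$.

Conversely, every irreducible constituent of $H_p^{\otimes n}$ occurs in $Y_p$ for a simple $Y\leqslant X^{\otimes n}$, which then divides $X$. If there are finitely many such $Y$, the matrix coefficients of $H_p$ generate a finite dimensional algebra of functions on $G_p$. So $G_p$ has finite image in $\Un(H_p)$. The pointwise stabilizers of the blocks are then open, and their finite intersections form a basis of identity neighborhoods.
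\end{proof}

\begin{proof}[Proof of Theorem \ref{More_Intro}]
(1) If $\Sym^2X$ divides $X$, then $X$ is regular. Now combine Theorem \ref{DR_Intro} and Proposition \ref{criteria}.

(2) Restriction functors preserve supports by Lemma \ref{spatial}. Conversely, if $F$ preserves supports, then $\U_H\circ F$ is saturated by Lemma \ref{suppsat}. Proposition \ref{unique} gives an isomorphism $\theta\colon\U_H\circ F\to\U_G$. Then $h\mapsto\theta h\theta^{-1}$ is a continuous homomorphism $H\to\Aut(\U_G)=G$, and $\theta$ identifies $F$ with the restriction along it. An isomorphism between two restriction functors is an automorphism of $\U_G$, that is, an element of $G$ conjugating the two homomorphisms.

(3) An equivalence preserves commutants. So, by Proposition \ref{necessary}, every separable representation of $H$ is a sum of irreducible ones, and the equivalence restricts to $\Rep(G)\simeq\Rep(H)$. As in Proposition \ref{forget}, $\U_H$ is saturated and $H=\Aut(\U_H)$. By Proposition \ref{unique}, this group is isomorphic to $\Aut(\U_G)=G$.
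\end{proof}

\begin{rem}\label{limits}
The following examples delimit the results.
\begin{enumerate}
\item (R) does not imply (I). Finite dimensional Hilbert spaces graded by the monoid $\{1,e\}$, with $e^2=e$, satisfy (R). They do not form a full category of representations, since in such a category a simple $X$ with $X\otimes X\cong X$ is trivial.

\item (I) and (R) do not imply (D). For $G=S_\infty\wr S_\infty$ acting on $\N\times\N$, the full tensor subcategory generated by $\ell^2(\N\times\N)$ has Tannaka group $G$ by Proposition \ref{dense}. By Lemma \ref{bundle}, it does not contain the permutation representation on the set of rows.

\item Without (R), uniqueness fails even among Roelcke-precompact groups. Consider the orthogonal group of a separable real Hilbert space and the group of measure preserving transformations of $[0,1]$. Their representations are the sums of Schur functors of, respectively, the complexified defining representation and $L^2_0[0,1]$, and these Schur functors are irreducible and pairwise inequivalent (see \cite{Ner}). The two groups thus have equivalent representation categories.
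\end{enumerate}
\end{rem}

\begin{thebibliography}{BCFJS96}

\bibitem[AZ86]{AZ} G.~Ahlbrandt and M.~Ziegler, \emph{Quasi finitely axiomatizable totally categorical theories}, Ann. Pure Appl. Logic \textbf{30} (1986), 63--82.

\bibitem[Bar25]{Bar} R.~Barritault, \emph{Tannaka--Kre\u{\i}n duality for Roelcke-precompact non-archimedean Polish groups}, Fund. Math. \textbf{271} (2025), 97--130. arXiv:2403.20077.

\bibitem[BCFJS96]{BCFJS} H.~Barnum, C.~M. Caves, C.~A. Fuchs, R.~Jozsa and B.~Schumacher, \emph{Noncommuting mixed states cannot be broadcast}, Phys. Rev. Lett. \textbf{76} (1996), 2818--2821.

\bibitem[BIT18]{BIT} I.~Ben~Yaacov, T.~Ibarluc\'ia and T.~Tsankov, \emph{Eberlein oligomorphic groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2181--2209.

\bibitem[CH21]{CH} A.~Chevalier and E.~Hrushovski, \emph{Piecewise interpretable Hilbert spaces}, arXiv:2110.05142.

\bibitem[Cho75]{Cho} M.-D. Choi, \emph{Completely positive linear maps on complex matrices}, Linear Algebra Appl. \textbf{10} (1975), 285--290.

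\bibitem[Del90]{Del90} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990, 111--195.

\bibitem[Del02]{Del02} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem[dLG61]{dLG} K.~de~Leeuw and I.~Glicksberg, \emph{Applications of almost periodic compactifications}, Acta Math. \textbf{105} (1961), 63--97.

\bibitem[DR89]{DR} S.~Doplicher and J.~E. Roberts, \emph{A new duality theory for compact groups}, Invent. Math. \textbf{98} (1989), 157--218.

\bibitem[EP24]{EP} P.~Etingof and D.~Penneys, \emph{Rigidity of non-negligible objects of moderate growth in braided categories}, arXiv:2412.17681.

\bibitem[HS23a]{HS1} N.~Harman and A.~Snowden, \emph{Pre-Galois categories and Fra\"iss\'e's theorem}, arXiv:2301.13784.

\bibitem[HS23b]{HS2} N.~Harman and A.~Snowden, \emph{Discrete pre-Tannakian categories}, arXiv:2304.05375.

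\bibitem[Kre49]{Kre} M.~G. Kre\u{\i}n, \emph{A principle of duality for a bicompact group and a square block algebra}, Dokl. Akad. Nauk SSSR \textbf{69} (1949), 725--728.

\bibitem[Lin99]{Lin} G.~Lindblad, \emph{A general no-cloning theorem}, Lett. Math. Phys. \textbf{47} (1999), 189--196.

\bibitem[M\"ug06]{Mug} M.~M\"uger, \emph{Abstract duality theory for symmetric tensor $*$-categories}, appendix to H.~Halvorson, \emph{Algebraic quantum field theory}, arXiv:math-ph/0602036.

\bibitem[Ner96]{Ner} Yu.~A. Neretin, \emph{Categories of symmetries and infinite-dimensional groups}, Oxford University Press, 1996.

\bibitem[PP86]{PP} M.~Pimsner and S.~Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 57--106.

\bibitem[Tan39]{Tan} T.~Tannaka, \emph{\"Uber den Dualit\"atssatz der nichtkommutativen topologischen Gruppen}, T\^ohoku Math. J. \textbf{45} (1939), 1--12.

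\bibitem[Tsa12]{Tsa} T.~Tsankov, \emph{Unitary representations of oligomorphic groups}, Geom. Funct. Anal. \textbf{22} (2012), 528--555.

\end{thebibliography}

\end{document}
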